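\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp nonembeddability of the Heisenberg group\\ by repeated midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HH$ be the discrete Heisenberg group with its word metric $d_W$, and let $X$ be a $p$-convex Banach space. We give a short, self-contained proof that for every Lipschitz map $f:\HH\to X$ there are arbitrarily distant $x,y\in\HH$ with
$$
\frac{\|f(x)-f(y)\|}{d_W(x,y)}=O\left(\frac{1}{(\log d_W(x,y))^{1/p}}\right),
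$$
and that the distortion in $X$ of a ball of radius $R$ is at least of order $(\log R)^{1/p}$. These bounds are due to Austin, Naor and Tessera up to an iterated logarithm, which Lafforgue and Naor removed using vector-valued Littlewood--Paley theory. Our argument stays on the discrete group. It uses the two-point inequality that defines $p$-convexity, one algebraic identity, and the triangle inequality.
\end{abstract}

\section{Introduction}

Let $\HH$ be the discrete Heisenberg group: it has generators $a,b$, subject to the relations saying that $c\eqdef aba^{-1}b^{-1}$ is central. Write $e$ for its identity, $|x|_W$ for word length with respect to $\{a^{\pm1},b^{\pm1}\}$, and
$$
d_W(x,y)\eqdef |x^{-1}y|_W,\qquad B_R\eqdef\{x\in\HH:\ |x|_W\le R\}.
$$
The \emph{compression} of a map $f$ from $\HH$ to a Banach space is\footnote{Taking the infimum over $d_W(x,y)\ge n$ gives a smaller function, so our upper bounds hold under that convention too. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. In particular, implicit constants do not depend on $p$ or $X$.}
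$$
\omega_f(n)\eqdef\inf\{\|f(x)-f(y)\|:\ d_W(x,y)=n\}.
$$

Throughout, $p\in[2,\infty)$ and $(X,\|\cdot\|)$ is a nonzero Banach space that is $p$-convex, in the sense that
\begin{equation}\label{eq:convex}
\forall\, y,z\in X,\qquad \left\|\frac{y+z}{2}\right\|^p+\frac{1}{K^p}\left\|\frac{y-z}{2}\right\|^p\le\frac{\|y\|^p+\|z\|^p}{2}.
\end{equation}
We take $K=K_p(X)$ to be the least constant for which this holds. The choice $z=-y$ shows that $K\ge1$. By a theorem of Pisier~\cite{Pis}, every superreflexive space has an equivalent norm satisfying~\eqref{eq:convex} for some $p$.

The main theorem of Austin, Naor and Tessera~\cite[Thm.~1.2]{ANT} states that if $f:\HH\to X$ is $1$-Lipschitz and $t\ge3$, then some integer $n\in[t,t^2]$ satisfies
\begin{equation}\label{eq:ANT}
\frac{\omega_f(n)}{n}\lesssim K\left(\frac{\log\log n}{\log n}\right)^{1/p}.
\end{equation}
We give an elementary proof of the following stronger statement.

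\begin{theorem}\label{thm:main}
Suppose that $X$ satisfies~\eqref{eq:convex} and that $f:\HH\to X$ is $1$-Lipschitz. Then
\begin{equation}\label{eq:sum}
\left(\sum_{j=2}^\infty\left(\frac{\omega_f(2^j)}{2^j}\right)^p\right)^{1/p}\lesssim K.
\end{equation}
Consequently, for every $t\ge3$ there is a power of two $n\in[t,t^2]$ with
\begin{equation}\label{eq:main}
\frac{\omega_f(n)}{n}\lesssim\frac{K}{(\log n)^{1/p}}.
\end{equation}
\end{theorem}

Here $n\ge4$, so $\log\log n>0.3$, and~\eqref{eq:main} implies~\eqref{eq:ANT}. Tessera's embeddings into $L_p$~\cite{Tes} show that the exponent $1/p$ cannot be increased.

That $\HH$ has no bi-Lipschitz embedding into a superreflexive space was shown by Cheeger and Kleiner~\cite{CK} and by Lee and Naor~\cite{LeeN}, following Semmes' use~\cite{Sem} of Pansu's differentiation theorem~\cite{Pan}. These arguments give no rate. The proof of~\eqref{eq:ANT} in~\cite{ANT} first replaces $f$ by a $1$-cocycle, using a theorem of Naor and Peres~\cite{NP}. It then balances three estimates for ergodic averages of the cocycle over long blocks of scales, and the length of the blocks accounts for the iterated logarithm.

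Lafforgue and Naor~\cite{LN} removed that factor, so the statement of Theorem~\ref{thm:main}, like the other theorems below, is already a consequence of their work. They convolve with the Poisson kernel along the center of the real Heisenberg group, apply the vector-valued Littlewood--Paley theorem of Mart\'inez, Torrea and Xu~\cite{MTX}, and return to $\HH$ by a discretization argument. Ryoo~\cite{Ryo} extended this method to groups of polynomial growth. There are also approaches through coarse differentiation and Markov convexity, due to Li~\cite{Li1,Li2}, which give smaller exponents. For real-valued functions, F\"assler and Orponen~\cite{FO} obtained the Lafforgue--Naor inequality from a Dorronsoro theorem.

Our contribution is the proof. It needs no cocycles, ultrafilters or Littlewood--Paley theorem, it never passes to the real group, and it has no parameters to optimize. For $\f:\HH\to X$ put
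$$
\|\f\|_p^p\eqdef\sum_{x\in\HH}\|\f(x)\|^p,\qquad
\|\nabla\f\|_p^p\eqdef\sum_{x\in\HH}\big(\|\f(xa)-\f(x)\|^p+\|\f(xb)-\f(x)\|^p\big),
$$
and let $\ell_p(\HH;X)$ be the space of those $\f$ with $\|\f\|_p<\infty$. Theorem~\ref{thm:main} is obtained by applying the following dyadic form of the Lafforgue--Naor inequality to a truncation of $f$.

\begin{theorem}\label{thm:dyadic}
If $X$ satisfies~\eqref{eq:convex}, then every $\f\in\ell_p(\HH;X)$ satisfies
\begin{equation}\label{eq:dyadic}
\left(\sum_{k=0}^\infty\frac{1}{2^{kp/2}}\sum_{x\in\HH}\big\|\f\big(xc^{2^k}\big)-\f(x)\big\|^p\right)^{1/p}\le 200K\|\nabla\f\|_p.
\end{equation}
\end{theorem}

The idea is as follows. At step $k$ we replace the current function by the midpoint between it and its translate by $c^{2^k}$, and we call the discarded part $\psi_k$. Since $c$ is central, the gradient is averaged in the same way, so~\eqref{eq:convex} bounds $\sum_k\|\nabla\psi_k\|_p^p$. An exact identity shows that $\psi_{k+1}$ equals $2\psi_k$ up to an error controlled by $\nabla\psi_k$. But on passing from $c^{2^k}$ to $c^{2^{k+1}}$, word length grows only at the rate $\sqrt2$. Because $\sqrt2<2$, the errors control the functions $\psi_k$ themselves, and these in turn control the increments of $\f$.

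Several ingredients are borrowed, though all are proved below. The telescoping in Lemma~\ref{lem:convex} is the one-step case of~\cite[Lem.~3.1]{ANT}, and goes back to Pisier's martingale inequality~\cite{Pis}; see~\cite{AR} for related estimates on ergodic averages. Cutoff functions are used as in~\cite[Secs.~6 and~7.2]{ANT}. The plan of comparing adjacent vertical scales along a commutator path, and then summing geometric series, is that of~\cite[Sec.~2]{LN}. The absorption step is familiar from Marchaud's inequality~\cite{Mar}. The new point is that identity~\eqref{eq:identity} below can replace the semigroup property of the Poisson kernel. This allows the plan of~\cite{LN} to be carried out with plain dyadic averages, whose Littlewood--Paley estimate is just~\eqref{eq:convex}.

\subsection{Bi-Lipschitz distortion of balls}

Let $c_X(B_R)$ be the infimum of those $D$ for which some $f:B_R\to X$ satisfies
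\begin{equation}\label{eq:bilip}
\forall\,x,y\in B_R,\qquad D^{-1}d_W(x,y)\le\|f(x)-f(y)\|\le d_W(x,y).
\end{equation}
Our proof of Theorem~\ref{thm:main} looks at $f$ on one ball at a time. It therefore also gives the bound of~\cite[Cor.~1.2]{LN}, which is~\cite[Thm.~1.3]{ANT} without the iterated logarithm.

\begin{theorem}\label{thm:distortion}
If $X$ satisfies~\eqref{eq:convex}, then $c_X(B_R)\gtrsim K^{-1}(\log R)^{1/p}$ for every $R\ge2$.
\end{theorem}

For $X=L_p$ this matches the upper bound that comes from Assouad's construction~\cite{Ass}.

\subsection{Poincar\'e inequalities and the case of Hilbert space}

For completeness, in Section~\ref{sec:poincare} we also recover the local inequality~\cite[Thm.~1.1]{LN}. That section is not used in the proofs of the preceding theorems.

\begin{theorem}\label{thm:poincare}
If $X$ satisfies~\eqref{eq:convex}, then for every $f:\HH\to X$ and every integer $R\ge1$,
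$$
\left(\sum_{x\in B_R}\sum_{k=1}^{R^2}\frac{\|f(xc^k)-f(x)\|^p}{k^{1+p/2}}\right)^{1/p}\lesssim
K\left(\sum_{x\in B_{18R}}\big(\|f(xa)-f(x)\|^p+\|f(xb)-f(x)\|^p\big)\right)^{1/p}.
$$
\end{theorem}

Hilbert space satisfies~\eqref{eq:convex} with $p=2$ and $K=1$. Thus Theorem~\ref{thm:poincare} contains~\cite[Thm.~1.4]{ANT}, whose original proof relies on the unitary representations of the real Heisenberg group.

\section{The word metric}\label{sec:metric}

We need two standard facts about $\HH$.

\begin{lemma}\label{lem:metric}
For all integers $k,R\ge1$ we have $4\sqrt k\le|c^k|_W\le4\lceil\sqrt k\,\rceil$ and $|B_R|\asymp R^4$.
\end{lemma}

\begin{proof}
Identify $c^wb^va^u$ with $(u,v,w)\in\Z^3$. Right multiplication by $a^{\pm1}$ adds $\pm(1,0,0)$, and right multiplication by $b^{\pm1}$ adds $\pm(0,1,u)$.

Put $n=\lceil\sqrt k\,\rceil$ and write $k=qn+r$ with $0\le q<n$ and $1\le r\le n$. Then $c^k=a^nb^qa^{r-n}ba^{-r}b^{-q-1}$, a word of length $2n+2q+2\le4n$. Conversely, a word representing $c^k$ contains $a$ and $a^{-1}$ equally often, say $i$ times each, and $b$ and $b^{-1}$ equally often, say $j$ times each. Along this word $u$ stays in an interval of length $i$, so $k\le ij$. Its length is therefore $2(i+j)\ge4\sqrt k$.

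Finally, the box $\{|u|,|v|\le R,\ |w|\le R^2\}$ contains $B_R$, and by the upper bound just proved it is contained in $B_{6R}$.
\end{proof}

\section{Estimates for dyadic averages along the center}\label{sec:dyadic}

In this section we prove Theorem~\ref{thm:dyadic}. The formula $(\pi(g)h)(x)\eqdef h(xg)$ defines an action $\pi$ of $\HH$ on $\ell_p(\HH;X)$ by linear isometries. Writing $g$ as a shortest word and using the triangle inequality gives
$$
\|h-\pi(g)h\|_p\le|g|_W\|\nabla h\|_p.
$$
For $k\ge0$ let $T_k\eqdef\pi\big(c^{2^k}\big)$. Then $T_{k+1}=T_k^2$, each $T_k$ commutes with $\pi(\HH)$, and by Lemma~\ref{lem:metric},
\begin{equation}\label{eq:path}
\forall\,h\in\ell_p(\HH;X),\qquad\|(I-T_k)h\|_p\le8\cdot2^{k/2}\|\nabla h\|_p.
\end{equation}
Given $\f\in\ell_p(\HH;X)$, define
$$
\f_0\eqdef\f,\qquad \f_{k+1}\eqdef\frac{I+T_k}{2}\f_k,\qquad \psi_k\eqdef\f_k-\f_{k+1}=\frac{I-T_k}{2}\f_k.
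$$
Note that $\|\psi_k\|_p\le\|\f_k\|_p\le\|\f\|_p$. The next lemma is our only use of convexity.

\begin{lemma}\label{lem:convex}
We have $\sum_{k=0}^\infty\|\nabla\psi_k\|_p^p\le K^p\|\nabla\f\|_p^p$.
\end{lemma}

\begin{proof}
For $s\in\{a,b\}$ let $h=(\pi(s)-I)\f_k$. Since $T_k$ commutes with $\pi(s)$,
$$
(\pi(s)-I)\f_{k+1}=\frac{h+T_kh}{2}\qquad\text{and}\qquad(\pi(s)-I)\psi_k=\frac{h-T_kh}{2}.
$$
Apply~\eqref{eq:convex} to the vectors $h(x)$ and $(T_kh)(x)$, and sum over $x\in\HH$ and $s\in\{a,b\}$. As $\|T_kh\|_p=\|h\|_p$, the result is
$$
\|\nabla\f_{k+1}\|_p^p+K^{-p}\|\nabla\psi_k\|_p^p\le\|\nabla\f_k\|_p^p.
$$
Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:double}
For every $k\ge0$ we have $2\|\psi_k\|_p\le\|\psi_{k+1}\|_p+16\cdot2^{k/2}\|\nabla\psi_k\|_p$.
\end{lemma}

\begin{proof}
Because $I-T_{k+1}=(I+T_k)(I-T_k)$,
\begin{equation}\label{eq:identity}
\psi_{k+1}=\frac{I-T_k^2}{2}\cdot\frac{I+T_k}{2}\f_k=\frac{(I+T_k)^2}{2}\psi_k=2\psi_k-\frac{3I+T_k}{2}(I-T_k)\psi_k.
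\end{equation}
The operator $(3I+T_k)/2$ has norm at most $2$, so the lemma follows from~\eqref{eq:path} with $h=\psi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let $u_k\eqdef2^{-k/2}\|\psi_k\|_p$. The sequence $u=(u_k)_{k\ge0}$ belongs to $\ell_p$, since $\|\psi_k\|_p\le\|\f\|_p$. Lemma~\ref{lem:double} says that $2u_k\le\sqrt2\,u_{k+1}+16\|\nabla\psi_k\|_p$. Taking $\ell_p$ norms in $k$ and using Lemma~\ref{lem:convex}, we get
\begin{equation}\label{eq:absorb}
(2-\sqrt2)\|u\|_{\ell_p}\le16K\|\nabla\f\|_p.
\end{equation}
Next, $\f=\f_k+\sum_{j<k}\psi_j$, so $(I-T_k)\f=2\psi_k+\sum_{j<k}(I-T_k)\psi_j$. Hence
$$
\frac{\|(I-T_k)\f\|_p}{2^{k/2}}\le\frac{2}{2^{k/2}}\sum_{j=0}^k\|\psi_j\|_p=2\sum_{i=0}^k2^{-i/2}u_{k-i}.
$$
By the triangle inequality in $\ell_p$,
\begin{equation}\label{eq:geometric}
\left\|\left(\sum_{i=0}^k2^{-i/2}u_{k-i}\right)_{k\ge0}\right\|_{\ell_p}\le\sum_{i=0}^\infty2^{-i/2}\|u\|_{\ell_p}=(2+\sqrt2)\|u\|_{\ell_p}.
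\end{equation}
The left-hand side of~\eqref{eq:dyadic} is thus at most $2(2+\sqrt2)\|u\|_{\ell_p}$. By~\eqref{eq:absorb} this is at most $16(2+\sqrt2)^2K\|\nabla\f\|_p\le200K\|\nabla\f\|_p$.
\end{proof}

\begin{remark}
The same proof applies to any finitely generated group with a central element $c$ such that $|c^k|_W\le Ak^\alpha$ for some $A>0$, some $\alpha\in(0,1)$ and all $k\ge1$. With the gradient taken over the generators, it yields~\eqref{eq:dyadic} with $2^{\alpha kp}$ in place of $2^{kp/2}$ and $4A/\big((2-2^\alpha)(1-2^{-\alpha})\big)$ in place of $200$. For groups of polynomial growth, inequalities of this kind are due to Ryoo~\cite{Ryo}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove a version of~\eqref{eq:sum} on a ball.

\begin{lemma}\label{lem:ball}
Let $r\ge4$ be an integer and let $f:B_{3r}\to X$ be $1$-Lipschitz. For integers $1\le n\le r$, let $\omega(n)$ be the minimum of $\|f(x)-f(y)\|$ over $x,y\in B_{3r}$ with $d_W(x,y)=n$. Then
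$$
\left(\sum_{j=2}^{\lfloor\log_2r\rfloor}\left(\frac{\omega(2^j)}{2^j}\right)^p\right)^{1/p}\lesssim K.
$$
\end{lemma}

\begin{proof}
We may assume that $f(e)=0$, so that $\|f(x)\|\le3r$ on $B_{3r}$. Let
$$
\xi(x)\eqdef\min\big\{1,\max\{0,\,3-|x|_W/r\}\big\},
$$
and set $\f=\xi f$ on $B_{3r}$ and $\f=0$ elsewhere. Then $\f=f$ on $B_{2r}$. Let $s\in\{a,b\}$. If $x$ or $xs$ lies outside $B_{3r}$, then $\f$ vanishes at both points. Otherwise,
\begin{equation}\label{eq:leibniz}
\|\f(xs)-\f(x)\|\le\xi(xs)\|f(xs)-f(x)\|+|\xi(xs)-\xi(x)|\cdot\|f(x)\|\le1+3.
\end{equation}
Therefore $\|\nabla\f\|_p^p\le2\cdot4^p|B_{3r}|$.

Suppose that $4\le2^j\le r$ and put $k=2j-4$. Then $2^{k/2}=2^j/4$, and $|c^{2^k}|_W=2^j$ by Lemma~\ref{lem:metric}. For $x\in B_r$, the points $x$ and $xc^{2^k}$ lie in $B_{2r}$ and are at distance $2^j$. So the $k$th term of the sum in~\eqref{eq:dyadic} is at least $|B_r|\big(4\omega(2^j)/2^j\big)^p$. Theorem~\ref{thm:dyadic} now gives
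$$
\left(\sum_{j=2}^{\lfloor\log_2r\rfloor}\left(\frac{\omega(2^j)}{2^j}\right)^p\right)^{1/p}\le200K\left(\frac{2|B_{3r}|}{|B_r|}\right)^{1/p},
$$
and $|B_{3r}|\lesssim|B_r|$ by Lemma~\ref{lem:metric}.
\end{proof}

Now let $f:\HH\to X$ be $1$-Lipschitz. Apply Lemma~\ref{lem:ball} to its restriction to $B_{3r}$, for which $\omega\ge\omega_f$, and let $r\to\infty$. This proves~\eqref{eq:sum}.

If $t\ge3$, then $[t,t^2]$ contains at least $\lfloor\log_2t\rfloor\ge\frac12\log_2t$ powers of two, all of them at least $4$. By~\eqref{eq:sum}, one of them, say $n$, satisfies $\omega_f(n)/n\lesssim K/(\log t)^{1/p}$. Since $\log t\ge\frac12\log n$, this is~\eqref{eq:main}.\qed

\section{Deduction of Theorem~\ref{thm:distortion} from Lemma~\ref{lem:ball}}

For $R<12$ there is nothing to prove, because $c_X(B_R)\ge1$ and $K\ge1$. Let $R\ge12$ and let $f:B_R\to X$ satisfy~\eqref{eq:bilip}. In Lemma~\ref{lem:ball} with $r=\lfloor R/3\rfloor$, the sum has $\lfloor\log_2r\rfloor-1\gtrsim\log R$ terms, each at least $D^{-p}$. Hence $D^{-1}(\log R)^{1/p}\lesssim K$.\qed

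\section{The Poincar\'e inequality on balls}\label{sec:poincare}

To prove Theorem~\ref{thm:poincare}, we first pass from dyadic powers of $c$ to all powers. For $\f\in\ell_p(\HH;X)$, the function $v(k)\eqdef\|\pi(c^k)\f-\f\|_p$ is subadditive. Binary expansion gives $v(k)\le\sum_{i=0}^jv(2^i)$ for $2^j\le k<2^{j+1}$, and the sum of $k^{-1-p/2}$ over this range is at most $2^{-jp/2}$. Using~\eqref{eq:geometric} for the sequence $\big(2^{-i/2}v(2^i)\big)_{i\ge0}$ and then Theorem~\ref{thm:dyadic}, we obtain
\begin{equation}\label{eq:global}
\left(\sum_{k=1}^\infty\frac{v(k)^p}{k^{1+p/2}}\right)^{1/p}\le\left(\sum_{j=0}^\infty\left(2^{-j/2}\sum_{i=0}^jv(2^i)\right)^p\right)^{1/p}\lesssim K\|\nabla\f\|_p.
\end{equation}

The localization follows~\cite[Sec.~7.2]{ANT} and~\cite[Sec.~3]{LN}. Given $f:\HH\to X$ and $R$, put
$$
E\eqdef\left(\sum_{x\in B_{18R}}\big(\|f(xa)-f(x)\|^p+\|f(xb)-f(x)\|^p\big)\right)^{1/p}.
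$$
Subtracting a constant, assume that $f$ has mean zero on $B_{6R}$. Let $\f=\xi f$, where now $\xi(x)=\min\{1,\max\{0,6-|x|_W/R\}\}$. If $x\in B_R$ and $1\le k\le R^2$, then $x$ and $xc^k$ lie in $B_{5R}$, where $\f=f$. By~\eqref{eq:global}, it therefore suffices to show that $\|\nabla\f\|_p\lesssim E$. Only points $x\in B_{6R}$ contribute to $\|\nabla\f\|_p$, so the first inequality in~\eqref{eq:leibniz} gives
\begin{equation}\label{eq:cut}
\|\nabla\f\|_p\le E+\frac{2}{R}\left(\sum_{x\in B_{6R}}\|f(x)\|^p\right)^{1/p}.
\end{equation}

We bound the last term by the argument for Kleiner's local Poincar\'e inequality~\cite[Thm.~2.2]{Kle}. Write $z\in B_{12R}$ as a word $s_1\cdots s_L$ with $L\le12R$. For each $i$, the edges joining $xs_1\cdots s_{i-1}$ to $xs_1\cdots s_i$, for $x\in B_{6R}$, are distinct and lie in $B_{18R}$. By the triangle inequality, $\sum_{x\in B_{6R}}\|f(xz)-f(x)\|^p\le(12RE)^p$. Since $f$ has mean zero on $B_{6R}$, Jensen's inequality yields
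$$
\sum_{x\in B_{6R}}\|f(x)\|^p\le\frac{1}{|B_{6R}|}\sum_{z\in B_{12R}}\sum_{x\in B_{6R}}\|f(xz)-f(x)\|^p\le\frac{|B_{12R}|}{|B_{6R}|}(12RE)^p.
$$
Together with~\eqref{eq:cut} and Lemma~\ref{lem:metric}, this shows that $\|\nabla\f\|_p\lesssim E$.\qed

\end{document}
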